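\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pt}{P^{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ept}{ept}
\DeclareMathOperator{\dist}{dist}

\title{The maximum expected propagation time of probabilistic zero forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In probabilistic zero forcing, the color blue spreads at random through a connected graph $G$. The expected time needed to color all of $G$ from the best starting vertex is denoted $\ept(G)$. For graphs of order $n$, Narayanan and Sun proved that $\ept(G)\le \frac n2+O(\log n)$, and Jelassi, Portier, and Sarkar reduced the error term to $O(1)$. We determine the maximum of $\ept(G)$ exactly for every sufficiently large $n$. For even $n$ it is $\frac n2+\frac23$, attained only by the path. For odd $n$ the path is not the slowest graph: the maximum is $\frac n2+\frac58$, attained only by a path with one triangle placed beside its middle edge. We also prove that $\ept(G)\le r+\frac{11}{24}(n-2r)+o(n)$ for graphs of radius $r$.
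\end{abstract}

\maketitle

\section{Introduction}

In zero forcing, each vertex of a graph is blue or white, and a blue vertex with a single white neighbor turns that neighbor blue. The process arose in the study of the maximum nullity of graphs \cite{AIM} and in quantum control \cite{BG}. This paper concerns a randomized version of it. Throughout, $G$ is a simple connected graph with order $n\ge3$ and radius $r$.

\subsection{Probabilistic Zero Forcing}

The following rule is due to Kang and Yi \cite{KY}. If $B$ is the current blue set, then in the next step every $u\in B$ forces each of its white neighbors to become blue with probability
\[
\frac{|N[u]\cap B|}{\deg u},
\]
all attempts being independent. We write $\ept(G,v)$ for the expected number of steps until all of $G$ is blue, when $v$ alone is blue at the start. The \emph{expected propagation time} of $G$ is $\ept(G)=\min_v\ept(G,v)$.

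\subsection{Previous Results}

Geneson and Hogben began the study of this parameter and computed it for paths.

\begin{theorem}[\cite{GH}]\label{path}
For $n\ge3$, $\ept(P_n)$ equals $\frac n2+\frac23$ if $n$ is even and $\frac n2+\frac12$ if $n$ is odd.
\end{theorem}

Chan et al.\ \cite{Chan} gave the first linear upper bound, $\ept(G)\le\frac{e}{e-1}n$. Narayanan and Sun found the correct leading term.

\begin{theorem}[\cite{NS}]\label{NSthm}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item From any nonempty blue set $S$, the expected time to color $G$ is at most $n-|S|$.
\item $\ept(G)=O(r\log\frac nr)$.
\item $\ept(G)\le\frac n2+O(\log n)$.
\end{enumerate}
\end{theorem}

They raised the possibility that the path is the slowest graph, and conjectured that the error term in (c) is bounded. The conjecture was proved by Jelassi, Portier, and Sarkar, whose result is the strongest earlier bound that we know of.

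\begin{theorem}[\cite{JPS}]\label{JPSthm}
$\ept(G)\le\frac n2+O(1)$.
\end{theorem}

\subsection{Paper Outline}

Section \ref{prelim} contains notation and standard tools.

In Section \ref{radius} we prove that $\ept(G)\le r+\frac{11}{24}(n-2r)+O(n^{0.9})$. This reduces the extremal problem to graphs in which one shortest path contains almost all of the vertices.

In Section \ref{size} we prove our main result, Theorem \ref{main}: for all sufficiently large $n$,
\[
\max_{|V(G)|=n}\ept(G)=\begin{cases}\frac n2+\frac23& n\text{ even},\\[2pt] \frac n2+\frac58& n\text{ odd},\end{cases}
\]
and the extremal graph is unique. It is the path exactly when $n$ is even. The proof does not use Theorem \ref{JPSthm}. Some lower bound on $n$ is needed, since the formula fails for $n=5$ and $n=6$. We do not determine the least order from which it holds.

Section \ref{further} lists some open problems.

\section{Preliminaries}\label{prelim}

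\subsection{Definitions}

A \emph{geodesic} is a shortest path between its ends. The neighbors on a geodesic of any other vertex lie among three consecutive vertices. A \emph{center} of $G$ is a vertex of eccentricity $r$; it is never a leaf. An edge is \emph{thin} if both of its endpoints have degree $2$. We write $x^+=\max(x,0)$, and we fix
\[
\alpha=\tfrac{11}{24},\qquad \theta_n=\begin{cases}\frac23&n\text{ even},\\[2pt] \frac58&n\text{ odd}.\end{cases}
\]

\begin{definition}
For odd $n=2m+1\ge9$, the graph $\Pt_n$ consists of a path $v_{-m+1}\cdots v_0v_1\cdots v_m$ and one more vertex $x$, adjacent to $v_1$ and $v_2$.
\end{definition}

\subsection{Tools from Probability Theory}

The first tool is a standard consequence of optional stopping, which was also the main tool for Theorem \ref{NSthm} (a) and (c).

\begin{lemma}\label{drift}
Let $\Psi$ be a nonnegative function on the states of a finite Markov chain. Suppose that a step from any state outside a set $A$ decreases $\Psi$ by at least $1$ in expectation. Then the expected time to reach $A$ is at most the initial value of $\Psi$.
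\end{lemma}

\begin{theorem}[Azuma's Inequality]
If $0\le\Delta_i\le C$ and $\bE[\Delta_i\mid\Delta_1,\dots,\Delta_{i-1}]\ge1$ for all $i$, then $\bP(\Delta_1+\dots+\Delta_M\le M-t)\le\exp(-t^2/(2MC^2))$ for $t>0$.
\end{theorem}

\subsection{Coupling Results}

Call a coloring process \emph{slowed} if in each step the forcing attempts are independent given the past, and each succeeds with at most the probability that the rule prescribes for the current blue set. A vertex with $m$ white neighbors may therefore use probability $\frac1m$. It may use $\frac2{m+1}$ if it has a blue neighbor, and $\frac3{m+2}$ if it has two.

\begin{lemma}[{\cite[Lemma 2.11]{NS}}]\label{coupling}
A slowed process can be coupled with probabilistic zero forcing, started from the same set, so that its blue set is always contained in the true blue set.
\end{lemma}

In \cite{NS} the slowed probabilities depend only on the current blue set. The proof, which shares one uniform variable per directed edge and step, is the same when they depend on the past. We use Lemma \ref{coupling} without further comment. Together with the tail bound for stars in \cite[Lemma 3.4]{NS}, it gives the following.

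\begin{lemma}\label{star}
There is an absolute constant $C$ such that a blue vertex, forcing on its own, colors all of its neighbors within $C\log n$ steps with probability at least $1-n^{-4}$.
\end{lemma}

\begin{lemma}\label{delete}
Let $yz$ be a thin edge of $G$ that is not a bridge, and let $v\ne y,z$. Then probabilistic zero forcing on $G-yz$ from $v$ is a slowed process on $G$. In particular, $\ept(G,v)\le\ept(G-yz,v)$.
\end{lemma}

\begin{proof}
In $G-yz$ the vertices $y,z$ are leaves, so they never force. Every other vertex has the same neighbors in both graphs.
\end{proof}

\section{Radius bound for general graphs}\label{radius}

This section is devoted to the following bound.

\begin{theorem}\label{radius-bound}
If $v$ is a center of $G$, then $\ept(G,v)\le r+\alpha(n-2r)+O(n^{0.9})$.
\end{theorem}

The idea is that a vertex beside a geodesic delays the spread along it by at most $\alpha$ on average. To keep track of this, we give white vertices a \emph{weight}, either $\alpha$ (\emph{heavy}) or $\frac13$ (\emph{light}). A vertex loses its weight when it turns blue.

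Let $f$ be a blue vertex that has a blue neighbor, and whose white neighbors are one \emph{successor} and $j$ weighted vertices. We say that $f$ \emph{pushes} if it forces each white neighbor with probability $p=\frac2{j+2}$. We then write $q=1-p=\frac{jp}2$, so that $q\ge\frac13$ when $j\ge1$. A blue vertex with $m\ge1$ white neighbors, all weighted, \emph{helps} if it forces each of them with probability $\frac1m$.

\begin{lemma}\label{front}
Suppose that $f$ pushes, and that its white neighbors become light if the successor is forced.
\begin{enumerate}[label=(\alph*)]
\item The expected weight lost by the $j$ neighbors is at least $\frac23q$. It is at least $q$ if all of them are heavy.
\item Suppose that another vertex helps, and that each of its white neighbors survives the other attempts in this step with probability at least $q$. Then the expected loss of weight increases by at least $\frac13q$.
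\end{enumerate}
\end{lemma}

\begin{proof}
A light neighbor loses $\frac p3$ in expectation. A heavy one loses at least $\alpha p+\frac18pq\ge\frac p2$. This proves (a). In (b), the expected number of vertices forced only by the helper is at least $q$, and each would otherwise have kept weight at least $\frac13$.
\end{proof}

The next lemma adapts Chung's argument for long induced paths, presented in \cite{ESS}.

\begin{lemma}\label{twopaths}
Let $P=v_0\cdots v_s$ be a geodesic from a center $v_0$, with $s\ge3$. There is a geodesic $Q=u_0\cdots u_t$ with $u_0=v_0$ and $t\ge r-3$ such that no $u_j$ with $j\ge4$ lies on $P$ or has a neighbor on $P$.
\end{lemma}

\begin{proof}
Let $Q$ end at a vertex $u_t$ with $\dist(v_3,u_t)\ge r$. Then $r-3\le t\le r$. If $j\ge4$ and $\dist(u_j,v_i)\le1$, then $|i-j|\le1$. Hence $i\ge3$ and $\dist(v_3,u_t)\le(i-3)+1+(t-j)\le r-1$, a contradiction.
\end{proof}

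\begin{proof}[Proof of Theorem \ref{radius-bound}]
Fix a vertex $w$ and a geodesic $P$ of length $s$ from $v$ to $w$. Let $K$ be the number of vertices off $P$ that have a neighbor on $P$. If $s\ge3$, then $K\le n-s-r+5$ by Lemma \ref{twopaths}. If $s\le 2$, we use $K\le n$. In both cases
\[
s+\alpha K\le r+\alpha(n-2r)+3.
\]

We run a slowed process in which only vertices of $P$ force. Call the last blue vertex of $P$ the front. Each of the $K$ vertices, while white, is light if it has a neighbor on $P$ before the front, and heavy otherwise. If the front is $v$ or has degree greater than $n^{1/4}$, it forces on its own until all of its neighbors are blue; call this a pause. In all other steps the front pushes. If it has a light white neighbor, an earlier vertex of $P$ adjacent to that neighbor helps.

Let $\Phi$ be the distance from the front to $w$ plus the total weight. Initially $\Phi\le s+\alpha K$, and $\Phi$ never increases. By Lemma \ref{front}, a step outside the pauses decreases $\Phi$ by at least $p+q=1$ in expectation. Such a step decreases $\Phi$ by at most $1+2n^{1/4}$, because earlier vertices of large degree have no white neighbors left. By Azuma's Inequality, the number of these steps is at most $s+\alpha K+n^{0.8}$ with probability $1-\exp(-\Omega(n^{0.1}))$.

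The degrees along $P$ sum to at most $5n$, so there are $O(n^{3/4})$ pauses. By Lemma \ref{star}, they take $O(n^{3/4}\log n)$ steps in total with probability $1-O(n^{-3})$. A union bound over $w$ shows that $G$ is blue at time $r+\alpha(n-2r)+O(n^{0.9})$ with probability $1-O(n^{-2})$. Otherwise, the expected remaining time is at most $n$ by Theorem \ref{NSthm} (a).
\end{proof}

\begin{corollary}\label{structure}
Suppose that every thin edge of $G$ is a bridge, and that $\ept(G,v)\ge\frac n2$ for a center $v$. Then $G$ has a geodesic with $n-O(n^{0.9})$ vertices, and all but $O(n^{0.9})$ of its edges are thin.
\end{corollary}

\begin{proof}
Since $r+\alpha(n-2r)=\frac n2-\frac{n-2r}{24}$, we have $n-2r=O(n^{0.9})$. Let $P$ be a geodesic of length $r$ from $v$, and take $Q$ from Lemma \ref{twopaths}. Only $O(n^{0.9})$ vertices lie on neither path, and each has at most three neighbors on each path. So all but $O(n^{0.9})$ edges of $P$ and $Q$ are thin, and hence are bridges. A bridge that lies on exactly one of $P$ and $Q$ separates their far ends. The distance between these ends is therefore $n-O(n^{0.9})$. A geodesic joining them has the required properties.
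\end{proof}

\section{Size bounds for general graphs}\label{size}

We now turn to the main result.

\begin{theorem}\label{main}
There is an $n_0$ such that every connected graph $G$ of order $n\ge n_0$ satisfies
\[
\ept(G)\le\frac n2+\theta_n.
\]
Equality holds if and only if $n$ is even and $G\cong P_n$, or $n$ is odd and $G\cong\Pt_n$.
\end{theorem}

We first evaluate $\ept(\Pt_n)$. For the upper bound we follow the spread from the middle of a long geodesic, treating in turn its two fronts, its first steps, and its two ends.

\subsection{A lower bound on the maximum}\label{lower}

Suppose that the color travels along a path in the direction of increasing index and passes a single extra vertex $x$, whose first neighbor is $v_i$. Define the \emph{delay} $D_x$ so that $v_{i+3}$ turns blue $3+D_x$ steps after $v_i$. The vertex $v_i$ forces each of $v_{i+1},x$ with probability $\frac23$. On average it wastes $\frac18$ of a step, and then it colors both, only $v_{i+1}$, or only $x$ with probabilities $\frac12,\frac14,\frac14$. Following these outcomes gives
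\begin{equation}\label{delays}
\begin{array}{c|cccc}
N(x)&\{v_i\}&\{v_i,v_{i+1}\}&\{v_i,v_{i+2}\}&\{v_i,v_{i+1},v_{i+2}\}\\ \hline
\bE[D_x]&\frac18+\frac14=\frac38&\frac18+\frac1{12}+\frac14=\frac{11}{24}&\frac18&\frac18+\frac1{12}+\frac1{12}=\frac7{24}
\end{array}
\end{equation}
The last two values also occur in the calculation for tadpole graphs in \cite{Chan}.

If the process starts at a vertex $v_0$ of degree $2$ and $T_{\pm1}$ are the times at which it colors its neighbors $v_{\pm1}$, then
\begin{equation}\label{degtwo}
(T_1,T_{-1})=(\tau,\tau),\ (\tau,\tau+1),\text{ or }(\tau+1,\tau),
\end{equation}
each with probability $\frac13$, where $\bE[\tau]=\frac43$. In particular, $\bE[T_1]=\frac53$.

\begin{lemma}\label{triangle}
For odd $n\ge9$ we have $\ept(\Pt_n)=\ept(\Pt_n,v_0)=\frac n2+\frac58$.
\end{lemma}

\begin{proof}
From $v_0$, no vertex turns blue later than $v_m$. The expected time is therefore $\frac53+(m-1)+\frac{11}{24}=m+\frac98=\frac n2+\frac58$.

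From $v_1$, the first success takes $\frac{27}{19}$ steps on average. At least $m-1$ more steps follow. The expected number of steps beyond these is at least $\frac{11}{24}$ if only $v_0$ was forced (probability $\frac4{19}$). It is at least $\frac43$ if only $v_2$ or only $x$ was forced (probability $\frac8{19}$), and at least $1$ if exactly $v_2$ and $x$ were forced (probability $\frac2{19}$). The total is at least $m-1+\frac{83}{38}>m+\frac98$.

The leaves have eccentricity at least $m+2$. Every remaining vertex has eccentricity at least $m+1$ and wastes its first step with probability at least $\frac14$.
\end{proof}

\subsection{The two fronts}

\begin{definition}\label{track}
A \emph{track} in a connected graph $H$ is a path $P=v_{-a}\cdots v_b$, with $a\ge3$ and $\delta:=b-a\in\{0,1\}$, such that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $P$ is a geodesic.
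\item $\delta=0$, the vertices $v_{-1},v_1$ are adjacent, omitting $v_0$ from $P$ leaves a geodesic, and $v_{-1},v_1$ are the only neighbors of $v_0$ on $P$.
\end{enumerate}
The vertices $v_{\delta-1}$ and $v_1$ are called \emph{critical}.
\end{definition}

Fix a track. Let $W(B)$ be the expected time until both ends of $P$ are blue, starting from the blue set $B$. A \emph{state} is a blue set that meets $P$ in a subpath $I$ containing $v_0$ and at least one other vertex. The ends of $I$ are the \emph{fronts}, and its other vertices are \emph{inner}. Count the vertices of $P$ beyond each front, and let $\ell(B)$ be the larger count. A front that attains $\ell(B)$ is \emph{active}, and its successor is the next vertex of $P$.

A state is \emph{bad} if its fronts are the two critical vertices and they have a common white neighbor. This obstruction is related to the cornerstones of \cite{NS}.

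A white vertex $y$ off $P$ is light if one of the following holds, and heavy otherwise.
\begin{enumerate}[label=(\roman*)]
\item $y$ is adjacent to $v_0$, and $v_0$ has at least two blue neighbors; or $y$ is not adjacent to $v_0$, and is adjacent to an inner vertex.
\item $y$ is adjacent to both critical vertices, and either both of these are blue or $y$ is not adjacent to $v_0$.
\end{enumerate}
Weights never increase as the state grows. Set
\[
\Psi(B)=\ell(B)+(\text{total weight})+\tfrac13\one[B\text{ is bad}].
\]

\begin{lemma}\label{potential}
Every state $B$ satisfies $W(B)\le\Psi(B)$.
\end{lemma}

\begin{proof}
For each state with $\ell(B)>0$ we give a slowed step that leads to a state and decreases $\Psi$ by at least $1$ in expectation. Lemma \ref{drift} then applies. Call a front \emph{fast} if it is $v_0$ and has at least two blue neighbors. We make three observations.

\emph{(O1)} If $v_0$ is a front, it is active. The only white neighbor on $P$ of an active front is its successor. If both fronts are active and have a common neighbor, then they are the critical vertices, since otherwise their distance is at least $3$.

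\emph{(O2) When an active front forces its successor, its white neighbors off $P$ become light.} This follows from (i), except for a neighbor of $v_0$ when $v_0$ is the other front. In that case (O1) shows that (ii) applies.

\emph{(O3) Suppose that the state is not bad, and that an active front $f$ which is not fast has a light white neighbor $y$. Then $y$ is adjacent to an inner vertex that has no white neighbor on $P$. Moreover, either $v_0$ is inner, or $\delta=1$ and $v_0$ is the only active front.}

To prove (O3), suppose first that $v_0$ is inner. Then both critical vertices are blue, and no inner vertex has a white neighbor on $P$. Condition (i) gives $y$ an inner neighbor. So does (ii), since the state is not bad. Next suppose that $v_0$ is a front and $f\ne v_0$. Then $\delta=1$, $I=\{v_0,v_1\}$, and $y$ is not adjacent to $v_0$, so $y$ cannot be light. Finally, if $f=v_0$, then $y$ is light by (ii) and both critical vertices are blue. Hence $\delta=1$ and $v_1$ is inner.

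\smallskip
\emph{States that are not bad.} Let the active fronts push, except that a fast front with $j$ white neighbors off $P$ uses the probability $p=\frac3{j+3}$. Its neighbors then lose expected weight $\frac{jp}3=q$, where again $q=1-p$. If (O3) applies, let one inner vertex given by (O3) help. We first ignore the last term of $\Psi$.

If at most one active front has white neighbors off $P$, the expected decrease is at least $p+q=1$ by Lemma \ref{front}. Otherwise both fronts are active and have no common white neighbor. Let their probabilities be $p=1-q$ and $p'=1-q'$, with $q\le q'$. If (O3) does not apply, the expected decrease is at least $pp'+q+q'\ge1$. If it does, neither front is fast and $q\ge\frac13$. The expected decrease is then at least
\[
pp'+\tfrac23(q+q')+\tfrac13q=1+q'\left(q-\tfrac13\right)\ge1.
\]

The step can create a bad state only if $\delta=0$ and $I$ has two vertices, say $I=\{v_0,v_1\}$. Here no vertex helps. Let $v_0$ and $v_1$ have $j$ and $j'$ white neighbors off $P$, and let $p$ be the probability used by $v_0$. We let $v_1$ also force its successor and these $j'$ vertices, each with probability $p'=\frac2{j'+3}=1-q'$. This is allowed for both types of track. Let $\rho$ be the expected number of these $j'$ vertices that $v_0$ does not force. The additional loss of weight is at least $\frac13p'\rho$ in expectation, while the next state is bad with probability at most $pq'\min(1,q'\rho)$. So it suffices to show that
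\[
p'\rho\ge pq'\min(1,q'\rho).
\]
If $j'\le2$, then $p'\ge(q')^2$. If $j'\ge3$ and $j\le1$, then $p'\rho\ge p'(j'-1)\ge q'$. If $j'\ge3$ and $j\ge2$, then $p\le\frac35$ and $p'\rho\ge\frac25p'j'\ge\frac35q'$. The inequality holds in each case.

\smallskip
\emph{Bad states.} Let both fronts push. Suppose that they have $j\ge j'\ge1$ white neighbors off $P$, so that $q\ge q'\ge\frac13$. They share at most $j'$ of these. The expected number of vertices forced off $P$ is therefore at least $jp+j'p'-j'pp'=2q+2qq'$. The next state is bad with probability at most $qq'$. The expected decrease of $\Psi$ is thus at least
\[
pp'+\tfrac23(q+qq')+\tfrac13(1-qq')=1+\tfrac13\left((1-2q')^2+(q-q')(4q'-1)\right)\ge1.\qedhere
\]
\end{proof}

\subsection{The first steps}

Let $H$ have order $h$, let $k$ be the number of vertices off the track, and put $d=\deg v_0-2$. Thus $h=2b+1-\delta+k$. We call $W(\{v_0\})-\frac h2$ the \emph{excess}.

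We begin the process with an \emph{opening}, in which only $v_0$ forces and which ends as soon as $v_{-1}$ or $v_1$ is blue. If $v_0$ has $w$ white neighbors off $P$, and $c$ is the minimum of $2$ and its number of blue neighbors, it uses the probability $p=\frac{c+1}{c+w+2}$. With $g=d+2$, put
\[
A=1-\left(1-\tfrac1g\right)^g,\qquad u=\tfrac1g\left(1-\tfrac1g\right)^{g-1},\qquad \mu=\frac{1-2/g}{3\left(1-(1-2/g)^{g-1}\right)},
\]
\[
\eps(d)=\frac{1-d}6+\frac1A\left(\frac23\Big(1-\frac1g\Big)+du\Big(\mu+\frac14\Big)\right).
\]
We have $\eps(0)=\frac{11}{18}$ and $\eps(1)=\frac{27}{38}$. Rounding up,
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
d&0&1&2&3&4&5&6\\ \hline
\eps(d)&0.612&0.711&0.701&0.636&0.540&0.425&0.298
\end{array}
\end{equation}
The bounds $A\ge1-e^{-1}$, $du\le e^{-1}$, and $3\mu\le(1-e^{-2})^{-1}$ give $\eps(d)\le\frac{1-d}6+1.425$. Hence $\eps(d)\le0.425$ for all $d\ge5$.

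\begin{lemma}\label{opening}
Let $\gamma$ be the probability that the opening ends in a state which has the critical vertices as its fronts but is not bad. The excess is at most
\begin{equation}\label{excess}
\eps(d)+\frac\delta6-\frac{k-d}{24}-\frac\gamma3.
\end{equation}
When $d=1$, it is also at most $\frac{25}{38}+\frac\delta6-\frac{k-1}{24}$.
\end{lemma}

\begin{proof}
Let $E$ be the event that $v_0$ has just one blue neighbor when the opening ends. At that time put $t=1$ if $\ell=b$, put $t=\frac13$ if the fronts are the critical vertices, and put $t=0$ otherwise. Then
\[
\Psi\le b-1+\alpha(k-d)+\tfrac w3+\tfrac d8\one_E+t,
\]
and we may subtract $\frac13$ on the event that defines $\gamma$. By Lemma \ref{potential}, we need to bound the expectation of the length of the opening plus $\Psi$.

We sum this over the steps of the opening. Initially $w=d$. A step takes one unit of time and decreases $w$ by $pw$ in expectation, and
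\begin{equation}\label{step}
1-\tfrac13pw=\tfrac43p+\tfrac13(2-c)(1-p).
\end{equation}
The expected contribution of the step to $t$ is $2p(1-p)+\frac13p^2$ if $\delta=0$, and $\frac43p(1-p)$ if $\delta=1$. Adding $\frac43p$ to this gives $\frac{5-\delta}3(2p-p^2)$. Since $2p-p^2$ is the probability that this step ends the opening, these terms have expected sum $\frac{5-\delta}3$.

It remains to sum the last term of \eqref{step}. On average there are $1/A$ steps with $c=0$, and each contributes $\frac23(1-\frac1g)$. The opening reaches $c=1$ with probability $du/A$, and the steps with $c=1$ then contribute $\mu$ in expectation. Finally, $\bP(E)=2u/A$. Adding everything and subtracting $\frac h2$ gives \eqref{excess}.

Now let $d=1$, and let $x$ be the neighbor of $v_0$ off $P$. If the critical vertices have a common neighbor off $P$ other than $x$, then $\delta=0$ and that neighbor is light by (ii). This saves $\frac18$. Otherwise the state is not bad once $x$ is blue. In that case $\gamma\ge\frac1{19}+\frac4{19}\cdot\frac12$ if $\delta=0$, and $\gamma\ge\frac2{19}+\frac4{19}\cdot\frac14$ if $\delta=1$. Both values equal $\frac3{19}$, which saves $\frac1{19}$.
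\end{proof}

We can now choose the starting vertex.

\begin{lemma}\label{middle}
Let $P$ be a geodesic with at least $10$ vertices in a connected graph $H$ of order $h$. Suppose that the three vertices at each end of $P$ have no neighbors off $P$. Then there is a middle vertex of $P$, or a common neighbor of two middle vertices, from which the expected time to color both ends of $P$ is at most
\[
\tfrac h2+\theta_h-0.001,
\]
unless $H\cong P_h$ with $h$ even, or $H\cong\Pt_h$. In these two cases it is at most $\frac h2+\theta_h$.
\end{lemma}

\begin{proof}
Label $P$ as a track. Our bounds on the excess decrease by $\frac1{24}$ when $k$ increases by $1$, and $\theta_{h+1}\ge\theta_h-\frac1{24}$. So it suffices to check each bound for the least admissible $k$. Note that $h\equiv k+1-\delta\pmod2$.

\smallskip
\emph{Case 1: $\delta=0$.} If $d=0$ or $d\ge4$, the excess is at most $0.612$ by \eqref{table}. If $d=1$, if $d=3$, or if $d=2$ and $k\ge3$, then the least $k$ is odd and $\theta_h=\frac23$. Lemma \ref{opening} gives the bounds $0.658$, $0.636$, and $0.660$, respectively.

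It remains to treat $d=k=2$, where we must show that $W(\{v_0\})-(b-1)\le3.124$. Put $\kappa=\frac13$ if some vertex off $P$ is adjacent to both $v_{-1}$ and $v_1$, and $\kappa=0$ otherwise. Let $V_w$ be the bound on $W-(b-1)$ given by the opening and Lemma \ref{potential} when $w$ vertices off $P$ are white. Conditioning on one step, with $p=\frac34,\frac12,\frac14$ in turn, we get
\[
V_0=\tfrac{22}{15},\qquad 7V_1=13+V_0+\kappa,\qquad 175V_2=372+54V_1+9V_0+108\alpha+15\kappa.
\]
If $\kappa=0$, then $175V_2=546.3$, so $V_2<3.122$.

Suppose that $\kappa=\frac13$, and let $x$ be adjacent to $v_{-1}$ and $v_1$. Then $\deg x\le4$. When the blue set is $\{v_0,x\}$, we let $x$ also force each of $v_{\pm1}$ with probability $\frac12$. The resulting bound $V_1'$ satisfies
\[
31V_1'=32+V_0+12\cdot\tfrac76+18\cdot\tfrac13,
\]
so $V_1'<1.725$. Also $V_1<2.115$. Replacing $54V_1$ by $27V_1+27V_1'$ gives $175V_2<544$, which suffices.

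\smallskip
In the remaining cases $\delta=1$. The middle vertices are $v_0$ and $v_1$, and we may exchange them by reversing $P$.

\smallskip
\emph{Case 2: $\deg v_0=2$.} Here $\gamma=\frac13$, so the excess is at most $\frac23-\frac k{24}$. This suffices for $k\ge2$. If $k=0$, then $H$ is a path of even order. So let $k=1$, and let $x$ be the vertex off $P$. The bound is now $\frac58$, and we must improve it unless $H\cong\Pt_h$.

Suppose that $x$ is adjacent to $v_{-1}$ and $v_1$. With probability $\frac13$ the opening ends with $I=\{v_{-1},v_0\}$. In the next step we let $v_{-1}$ force $x$ as well, with probability $\frac23$. This saves at least $\frac2{27}$ overall.

Suppose that all neighbors of $x$ have negative index. Then both ends are blue at time $b-1+\max(T_1,T_{-1}+D_x-1)$. By \eqref{degtwo}, the maximum has expectation at most $\frac53+\bE[D_x]-\frac23\bP(D_x\ge1)$. Since $\bE[D_x]\le\alpha$ and $\bP(D_x\ge1)\ge\frac19$, we again save $\frac2{27}$.

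Otherwise all neighbors of $x$ have positive index. We may assume that one of them is $v_1$, as otherwise we reverse $P$. The excess is then $\frac16+\bE[D_x]$. By \eqref{delays}, this is at most $\frac{13}{24}$ unless $N(x)=\{v_1,v_2\}$, that is, unless $H\cong\Pt_h$.

\smallskip
\emph{Case 3: $3\le\deg v_0\le\deg v_1$, and $v_0,v_1$ have no common neighbor.} Here $k\ge2d$, and $\theta_h=\frac23$ when $k=2d$. No state is bad, so $\gamma$ is the probability that the opening ends with $v_1$ blue and $v_{-1}$ white. If the last step uses probability $p$, this has conditional probability $\frac{1-p}{2-p}\ge\frac15$. Hence \eqref{excess} is below $0.62$ for $d\ge3$. For $d=2$ we have $\gamma\ge\frac{48}{175}+\frac{54}{175}\cdot\frac27>0.362$, and \eqref{excess} is below $0.664$.

For $d=1$, let $x$ be the neighbor of $v_0$ off $P$. We let $v_0$ alone force until $v_1$ is blue. This takes
\[
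\tfrac{27}{19}+\tfrac8{19}\cdot\tfrac{11}8+\tfrac2{19}=\tfrac{40}{19}
\]
steps on average. At that time $\Psi$ is at most $b-1+\alpha(k-1)$ plus the weight of $x$. With probability $\frac4{19}$, both $x$ and $v_{-1}$ are white, and $x$ has weight $\alpha$. If $x$ is white and $v_{-1}$ is blue, then the only active front is $v_1$. It has no light white neighbor, so the step in Lemma \ref{potential} uses no helper. We let $v_0$ force $x$ in that step, which it does with certainty. Thus the weight of $x$ can be omitted in this situation. The excess is at most
\[
\tfrac{40}{19}+\tfrac4{19}\alpha-\tfrac32-\tfrac{k-1}{24}=\tfrac{40}{57}-\tfrac{k-1}{24},
\]
which is below $0.661$ for $k=2$.

\smallskip
\emph{Case 4: a common neighbor $x$ of $v_0,v_1$ has a third neighbor on $P$.} We may assume that this neighbor is $v_2$. If $d\ge5$, then \eqref{excess} is below $0.6$. For $d\le4$ we end the opening as soon as one of $v_{-1},v_1,x$ is blue. If $x$ is then blue and $v_1$ is white, we apply Lemma \ref{potential} to the geodesic that has $x$ in place of $v_1$.

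We repeat the count from Lemma \ref{opening}. A step now decreases $w$ by $p(w-1)+p^2$ in expectation, and contributes $\frac13(2p-p^2)(1-p)+p(1-p)^2$ to $t$. By \eqref{step}, its total contribution is
\[
\tfrac13(2-c)(1-p)+\tfrac{10}9\left(1-(1-p)^3\right)+\tfrac29p^3.
\]
The opening reaches $c=1$ with probability $(d-1)u/A$. If $v_0$ ends with $v_1$ or $x$ as its only blue neighbor, then the other of these two is light by (ii). So the term $\frac d8\one_E$ is replaced by one of mean $\frac{3d-2}8\cdot\frac uA$. Let $\pi$ be the probability that all of $v_{-1},v_1,x$ are forced in the last step of the opening. The excess is at most
\[
\frac19-\frac d6+\frac1A\left(\frac23\Big(1-\frac1g\Big)+u\Big((d-1)\mu+\frac{3d-2}8\Big)\right)+\frac29\pi-\frac{k-d}{24}.
\]
For $d=1,2,3,4$, the opening uses $p\le\frac13,\frac12,\frac35,\frac35$. Since $p^3/(1-(1-p)^3)$ increases with $p$, we get $\pi\le\frac1{19},\frac17,\frac3{13},\frac3{13}$. At $k=d$ the four bounds are below $0.615$, $0.648$, $0.619$, and $0.535$. The corresponding values of $\theta_h$ are $\frac58,\frac23,\frac58,\frac23$.

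\smallskip
\emph{Case 5: $v_0,v_1$ have a common neighbor $x$, and no common neighbor has a third neighbor on $P$.} Insert $x$ between $v_0$ and $v_1$. This gives a track of type (b) with $x$ in the middle, and Case 1 applies to it unchanged. The hypothesis of the present case supplies the degree bound used there when $d=k=2$.
\end{proof}

\subsection{The two ends}

Near the ends of the geodesic we must color every vertex, so we use a cruder process. Let $X_j$ be the time that one vertex needs to color $j$ white neighbors in the following way. When $m$ of them remain, it uses probability $\frac2{m+1}$ until its first success, and $\frac3{m+2}$ afterwards. Thus $X_1=1$. The variable $D:=X_2-1$ satisfies
\begin{equation}\label{fork}
\bP(D\ge i)=\frac5{9^i}\quad(i\ge1),\qquad\bE[D]=\frac58,\qquad\bE[(D-1)^+]=\frac5{72}.
\end{equation}

\begin{lemma}\label{ends}
Suppose that a connected graph has $N$ white vertices, and that its blue set is connected and has at least two vertices.
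\begin{enumerate}[label=(\alph*)]
\item There are positive integers $j_i$ with sum $N$ such that the remaining time is stochastically at most $N+Z$. Here $Z=\sum_i(X_{j_i}-j_i)$, with independent terms.
\item $\bE[4^Z]\le1$.
\item If some $j_i\ge3$, or if at least two of the $j_i$ equal $2$, then $\bE[(Z+1)^+]\le0.453$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix an order of the vertices. Repeatedly let the first blue vertex that has white neighbors force on its own until all of them are blue. The numbers $j_i$ of white neighbors in these rounds are deterministic.

For the other parts we use an exponential moment, as in \cite[Lemma 4.10]{NS}. Put $\lambda_j=\bE[4^{X_j-j}]$. Let $Y_m$ be the time needed for $m$ neighbors after the first success. Conditioning on one step gives $\bE[4^{Y_m}]=4,\ 11,\ \frac{852}{31}$ for $m=1,2,3$. From these we get $\lambda_1=\lambda_2=1$, $\lambda_3=\frac{23}{32}$, and $\lambda_4<0.453$.

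For $m\ge2$, the number $\xi$ of neighbors forced in one step after the first success satisfies $4\,\bE[3^{-\xi}]=4(\frac m{m+2})^m\le1$. By induction, $\bE[4^{Y_m}]\le\frac43\cdot3^m$ for all $m$. Now put $p=\frac2{j+1}$, $x=(1-\frac23p)^j$, and $y=(1-p)^j$. Then
\[
\lambda_j\le\frac43\left(\frac34\right)^j\left(1+\frac{4x-1}{1-4y}\right).
\]
For $j=5$ this is below $0.41$. For $j\ge6$ it is below $0.39$, since $x\le e^{-8/7}$ and $y\le e^{-2}$. This proves (b).

Every integer $z$ satisfies $z^+\le4^{z-1}$. So $\bE[Z^+]\le\frac14$ in all cases, and (c) holds if some $j_i\ge4$. Otherwise we discard the terms with $j_i=1$ and use induction on the number of terms. For a single term with $j=3$ we have $\bE[(X_3-2)^+]=\frac{13}{40}$. If $Z=Z'+X_j-j$, then
\[
\bE[(Z+1)^+]\le\bP(X_j<j)\,\bE[(Z')^+]+\bP(X_j\ge j)\,\bE[(Z'+1)^+]+\bE[(X_j-j)^+].
\]
For $j=3$ we have $\bP(X_3\ge3)=\frac{35}{128}$ and $\bE[(X_3-3)^+]=\frac{33}{640}$. Using $\bE[(Z'+1)^+]\le\frac58$, the right side is below $0.41$. For $j=2$ and $Z'$ distributed as $D-1$, it equals $\frac49\cdot\frac5{72}+\frac59\cdot\frac58+\frac5{72}<0.448$. For $j=2$ and any other $Z'$, it is at most $\frac19+\frac59\cdot0.453+\frac5{72}<0.433$.
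\end{proof}

\subsection{An upper bound on the maximum}

\begin{proof}[Proof of Theorem \ref{main}]
The graphs $P_n$ ($n$ even) and $\Pt_n$ ($n$ odd) attain the bound, by Theorem \ref{path} and Lemma \ref{triangle}. Call them \emph{extremal}.

Delete thin edges that are not bridges from $G$, one at a time, until we reach a graph $G'$ that has none. By Lemma \ref{delete}, $\ept(G)\le\ept(G',v)$ for every vertex $v$ that is not a leaf of $G'$.

Suppose that $G'$ is extremal and $G\ne G'$. Each deletion creates two new leaves, so $G$ is $G'$ together with an edge joining its two leaves. Start the process on $G'$ at the middle vertex $v_0$, which gives expected time $\frac n2+\theta_n$. With positive probability, one leaf turns blue at least two steps before the other, and the extra edge then saves a step. Hence $\ept(G)<\frac n2+\theta_n$.

It remains to assume that $G'$ is not extremal, and to find a vertex $v$ that is not a leaf and has $\ept(G',v)<\frac n2+\theta_n$. If no center of $G'$ will do, we take the geodesic from Corollary \ref{structure}. On it, choose two thin edges, one at distance $(\frac1{10}+o(1))n$ from each end. These are bridges. Deleting them leaves a middle part $H_0$ and two end parts $R_\pm$, of orders $N_\pm=(\frac1{10}+o(1))n$. Let $y_\pm$ be the endpoints of the bridges in $H_0$. The vertex $v$ will lie in $H_0-\{y_-,y_+\}$.

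Let $\tau_\pm$ be the time at which $y_\pm$ turns blue, and let $\Theta_\pm\ge\frac n{20}$ be the further time needed to color $R_\pm$. The variables $\Theta_-$, $\Theta_+$ and the process on $H_0$ are independent. At time $\max(\tau_-,\tau_+)$ the blue set contains a path from $y_-$ to $y_+$, so only $o(n)$ vertices of $H_0$ are white. By Lemma \ref{ends} (b), the further time $\tau'$ needed to color them satisfies $\bE[(\tau'-\frac n{20})^+]\le4^{o(n)-n/20}$. Therefore
\begin{equation}\label{reduce}
\ept(G',v)\le\bE\big[\max(\tau_-+\Theta_-,\ \tau_++\Theta_+)\big]+o(1).
\end{equation}
For fixed values of $\Theta_\pm$, this expectation is the expected time to color both ends of the geodesic after each $R_\pm$ is replaced by a path with $\Theta_\pm$ vertices.

Apply Lemma \ref{ends} to each end part together with $y_\pm$ and the neighbor of $y_\pm$ in $H_0$. There are three possibilities.
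\begin{itemize}
\item The end is \emph{plain} if every $j_i$ is $1$. It is then a pendant path, and $\Theta_\pm=N_\pm$.
\item The end is \emph{forked} if one $j_i$ is $2$ and the others are $1$. Then $\Theta_\pm$ is stochastically at most $N_\pm-1+D$.
\item Otherwise the end is \emph{branched}. Then $\Theta_\pm$ is stochastically at most $N_\pm-1$ plus a nonnegative variable of mean at most $0.453$.
\end{itemize}
Let $H$ be obtained from $G'$ by replacing each forked or branched end by a path with $N_\pm-1$ vertices, and let $h$ be its order. Compared with this path, a branched end adds at most $0.453$ to the expectation in \eqref{reduce} and adds $1$ to the order. Adding $1$ to the order increases the target $\frac n2+\theta_n$ by at least $\frac{11}{24}>0.458$. So each branched end leaves a margin of at least $0.005$.

Suppose that no end is forked. We apply Lemma \ref{middle} to $H$. If some end is branched, we have the margin just found. If both are plain, then $H=G'$ is not extremal, and the lemma gives a margin of $0.001$. In either case \eqref{reduce} finishes the proof for large $n$.

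Now suppose that $\sigma\in\{1,2\}$ ends are forked, including $R_-$. Choose $v=v_0$ on the geodesic of $H$ so that it has $L-\eta$ vertices on the side of $R_-$ and $L$ on the other side, where $\eta\in\{0,1\}$. Define $d$ and $k$ for $v_0$ and $H$ as before, and put $n'=h+\sigma=2L+1-\eta+k+\sigma$. By the remark on branched ends, we may assume that $n=n'$.

The two sides now have random lengths $L-\eta+D_-$ and $L+D_+$. Here $D_\pm$ are independent copies of $D$, except that $D_+=0$ if $\sigma=1$. Condition on these lengths. If they differ, extend the shorter side until they differ by exactly $1$; this cannot decrease the time. Then apply Lemma \ref{opening}. Writing $\varphi(y,z)=\max(y,z)-\frac13\one[y\ne z]$, we find that the expectation in \eqref{reduce} is at most
\[
\frac n2+\eps(d)-\frac{k-d}{24}-\beta,\qquad\text{where}\quad\beta=\frac{\sigma-\eta}2-\bE[\varphi(D_--\eta,D_+)].
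\]
When $d=1$, we may replace $\eps(1)$ by $\frac{25}{38}$. From \eqref{fork} we compute
\[
\begin{array}{c|cccc}
(\sigma,\eta)&(1,0)&(1,1)&(2,0)&(2,1)\\ \hline
\bE[\varphi]&\frac58-\frac5{27}&\frac5{72}-\frac{41}{243}&\frac{15}{16}-\frac5{27}&\frac{95}{144}-\frac{61}{243}\\[3pt]
\beta>&0.060&0.099&0.247&0.091
\end{array}
\]
In the last three columns, $\eps(d)-\beta\le0.711-0.091<\frac58$. In the first column, the values $d\ne2$ give at most $0.658-0.060<\frac58$. For $d=2$ we get $0.641-\frac{k-2}{24}$. This is below $\frac58$ if $k\ge3$. If $k=2$, then $n=2L+4$ is even and $\theta_n=\frac23$. Each case has a margin that does not depend on $n$, so \eqref{reduce} completes the proof.
\end{proof}

\begin{remark}\label{small}
Theorem \ref{main} does not extend to all $n$. For $n=5$, the table in \cite{Chan} gives $\ept(K_{1,4})=3.2>\frac52+\frac58$. For $n=6$, take two adjacent vertices and attach two leaves to each. From a leaf the expected time is at least $1+\frac{11}8+\frac{13}8=4$. From either other vertex it is at least $\frac{40}{19}+\frac{13}8>3+\frac23$.
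\end{remark}

\section{Further directions}\label{further}

\begin{enumerate}
\item What is the least $n_0$ in Theorem \ref{main}? Remark \ref{small} shows that $n_0\ge7$. Our proof is effective, but the error term in Theorem \ref{radius-bound} makes the resulting value very large. It would also be interesting to find the least constant $C$ such that $\ept(G)\le\frac n2+C$ for graphs of every order.

\item Which tree of large odd order is the slowest? A natural candidate is $P_{n-1}$ with a leaf attached to a middle vertex. By \eqref{delays}, starting from the other middle vertex takes $\frac n2+\frac{13}{24}$ steps in expectation.

\item The probabilistic throttling number is the minimum, over all initial blue sets, of the size of the set plus its expected propagation time. Its maximum over connected graphs of order $n$ is $\Theta(\sqrt n)$ by \cite{GH, JPS}. Can the delay estimates of Section \ref{radius} be used to find the leading constant?
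\end{enumerate}

\end{document}
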